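# Max-tests attain the detection boundary for covariance stationarity under weak dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which deviations from covariance stationarity can be detected when a time series is weakly dependent but no rate of memory decay is specified. The class of deviations may involve all lags and any pattern in time, provided it vanishes in operator norm. Such a class, together with a small relative neighborhood, is detectable if and only if it keeps a positive relative distance from a convex set of Gaussian measure one half. In that case a penalized maximum of lag-product contrasts detects it. Otherwise Gaussian white noise is essentially a mixture of the alternatives, and no test has worst-case power above its size. Max-tests are therefore optimal for every such class, including the leading constant. Up to a constant factor the same holds for nonlinear null processes, with no neighborhood. As consequences, testing is as hard as estimation over symmetric convex classes, and no orthonormal basis improves on the rate of the Walsh basis for smooth changes in variance. A redundant dictionary does improve on it.

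## 1. Introduction

Let $X=(X_1,\dots,X_T)'$ be a stretch of a zero mean time series, and write $\gamma_h(t)\equiv E[X_tX_{t+h}]$. The hypothesis of covariance stationarity is
$$H_0:\ \gamma_h(t)\text{ does not depend on }t,\text{ for every }h\ge0 .$$
Tests of $H_0$ go back to Priestley and Subba Rao (1969). Later proposals use local periodograms (Paparoditis, 2010; Dette, Preuss and Vetter, 2011), Fourier transforms (Dwivedi and Subba Rao, 2011) or wavelets (Nason, 2013).

Jin, Wang and Wang (2015) combine Walsh transforms of the lag products $X_tX_{t+h}$ in a penalized Wald statistic. Hill and Li (2022) [HL] take the maximum of such transforms over lags and basis functions, and allow nonlinear processes. In their simulations neither test dominates. They find no theory that dictates a penalty, and they leave open whether another basis can beat the Walsh basis. These are parts of one question: given a class of deviations from $H_0$, which test is best, and how small a deviation can it detect?

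For independent Gaussian noise, sharp answers have been found class by class. Sum-type statistics are optimal against dense signals and detect them far below the estimation rate (Ingster and Suslina, 2003). Higher criticism is optimal against sparse signals (Donoho and Jin, 2004). See Cai and Ma (2013) and Butucea and Zgheib (2016) for covariance matrices. These tests accumulate many weak signals, and so rely on precise knowledge of the noise.

Without that knowledge rates can deteriorate. The closest result we know is due to Marteau and Sapatinas (2017). For ellipsoids in a sequence model with bounded fourth moments and arbitrary dependence, they obtain separation rates of the same order as estimation rates. Carpentier and Verzelen (2019) and Kotekal and Kundu (2023) find losses from an unknown variance or noise law. These are rate results for particular classes.

In this paper we treat arbitrary classes, and obtain the exact boundary. Theorem 3.2 shows that detectability is decided by one geometric quantity, the Gaussian margin of the class. Above the boundary a max-test is consistent against every alternative that obeys a fourth moment condition. Below it every test fails, even if the null is iid Gaussian and the alternatives have asymptotically the same concentration properties as that null. Slightly further below, the alternatives can be taken strongly mixing (Theorem 3.4). Theorem 3.5 covers nonlinear null processes.

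The lower bound decomposes Gaussian white noise into uniformly log-concave laws with nearly prescribed *covariance matrices*. For prescribed *means*, such a decomposition is the key step in the solution of Talagrand's convexity problem by Hua, Song and Tudose (2026), who refine the martingale coupling of Strassen (1965). We borrow their soft-max weights, and the underlying duality is that of weak transport (Gozlan, Roberto, Samson and Tetali, 2017).

The difficulty with covariances is that the weights become quadratic, and log-concavity survives only if their coefficients are small in operator norm. We obtain this from a dimension-free identity (Lemma A.1) and a fixed point argument (Lemma A.3). The replica and interpolation devices come from spin glass theory (Talagrand, 2011).

Section 2 defines the tests and the margin. Section 3 presents the main results, Section 4 derives separation rates and compares bases, and Section 5 concludes. All proofs are in the Appendix.

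We use the following notation. $\mathbb S$ is the space of symmetric $T\times T$ matrices, with $\langle A,B\rangle\equiv\frac12\operatorname{tr}(AB)$ and $|A|^2\equiv\langle A,A\rangle$. Distances and Lipschitz constants on $\mathbb S$ refer to $|\cdot|$. The operator norm is $\|\cdot\|$, and $|\cdot|_2$ is the Euclidean norm of a vector or tensor. $G$ is a standard Gaussian element of $\mathbb S$, $Z\sim N(0,I_T)$, and $S\equiv ZZ'-I$. Thus $\langle A,G\rangle$ and $\langle A,S\rangle$ both have variance $|A|^2$. The letters $K,c$ denote positive constants that may change from place to place, and are absolute in Section 3. Tests are *consistent* if both maximal error probabilities tend to zero.

## 2. Max-tests with general contrasts

### 2.1. Deviations and contrasts

A law $P$ with covariance matrix $\Sigma(P)$ satisfies $H_0$ exactly when $\Sigma(P)$ is Toeplitz. Let $\mathbb V\subset\mathbb S$ be the orthogonal complement of the Toeplitz matrices. The *deviation* $\Delta(P)$ is the projection of $\Sigma(P)$ onto $\mathbb V$. Its $(t,t+h)$ entry is $\gamma_h(t)$ minus the time average of $\gamma_h$.

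A *max-test* is given by finitely many contrasts $B_i\in\mathbb V$ and penalties $p_i$. It rejects when
$$\mathcal M(XX')>0,\qquad\mathcal M(y)\equiv\max_i\{\langle B_i,y\rangle-p_i\}.$$
The $i$th contrast has mean $\langle B_i,\Delta(P)\rangle$, which vanishes under $H_0$. Up to centering and normalization, HL's statistic is the case in which each $B_i$ carries one signed basis function on one lag.

An alternative is specified by a nonempty set $\Theta\subset\mathbb V$. Write
$$\omega\equiv\sup_{\Delta\in\Theta}\|\Delta\|,\qquad r_0\equiv\inf_{\Delta\in\Theta}|\Delta|,$$
and assume $\omega<\infty$ and $r_0>0$. The $\epsilon$-*enlargement* of $\Theta$ is
$$\Theta^\epsilon\equiv\{\tilde\Delta\in\mathbb V:|\tilde\Delta-\Delta|\le\epsilon|\Delta|\text{ for some }\Delta\in\Theta\}.$$

### 2.2. The Gaussian margin

Call $C\subset\mathbb S$ *large* if it is closed and convex and $P(G\in C)\ge1/2$. Define the absolute and relative margins
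$$d(\Theta)\equiv\sup_{C\text{ large}}\operatorname{dist}(\Theta,C),\qquad\mu(\Theta)\equiv\sup_{C\text{ large}}\ \inf_{\Delta\in\Theta}\frac{\operatorname{dist}(\Delta,C)}{|\Delta|}.$$
A large set contains $0$, so $d(\Theta)\le r_0$ and $\mu(\Theta)\le1$. If all elements of $\Theta$ have norm $r$, then $\mu=d/r$. Margins are computed with the following lemma.

**Lemma 2.1.**

*a. If $f$ is convex and 1-Lipschitz, then $d(\Theta)\ge\inf_\Theta f-Ef(G)-1$.*

*b. If $Y$ is a random element of $\mathbb S$ with $Ef(Y)\le Ef(G)$ for all convex Lipschitz $f$, then $d(\Theta)\le E\operatorname{dist}(Y,\Theta)+1$.*

## 3. Asymptotic theory

### 3.1. Weak dependence

We use three classes of zero mean laws on $\mathbb R^T$. None prescribes a rate of memory decay.

**Assumption 1.**

a. (*fourth moments*): $P\in\mathcal P(\sigma)$ if $\operatorname{Var}\langle A,XX'\rangle\le\sigma^2|A|^2$ for all $A\in\mathbb S$.

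b. (*exponential moments*): $P\in\mathcal E(\sigma)$ if $\log E\exp\langle A,XX'-\Sigma(P)\rangle\le\sigma^2|A|^2/2$ whenever $\|A\|\le1/\sigma$.

c. (*almost white noise*): $P\in\mathcal L(\eta)$ if $P$ has a smooth even density $e^{-V}$ with $\nabla^2V\succeq(1-\eta)I$, and $\|\Sigma(P)-I\|\le\eta$.

Clearly $\mathcal E(\sigma)\subset\mathcal P(\sigma)$, and both classes increase with $\sigma$.

**Lemma 3.1.** *We have $\mathcal L(1/16)\subset\mathcal E(3)$. Further, let $X_t=g_t(\varepsilon_t,\varepsilon_{t-1},\dots)$ have mean zero, with iid $\varepsilon_t$. Let $\vartheta(m)$ be the supremum over $t$ of the $L_4$ norm of the change in $X_t$ when $\varepsilon_{t-m}$ is replaced by an independent copy. If $\bar\vartheta\equiv\sum_m\vartheta(m)<\infty$, then the law of $X$ is in $\mathcal P(K\bar\vartheta^2)$.*

**Remark 1.** Condition (a) thus covers the summable physical dependence of Wu (2005), a form of which HL impose. Condition (b) is a Hanson–Wright inequality. It holds for bounded linear filters of independent sub-Gaussian innovations (Rudelson and Vershynin, 2013), and for centered Lipschitz functions of Gaussian innovations (Adamczak, 2015). The latter include contractive nonlinear autoregressions.

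**Remark 2.** Condition (c) appears only in lower bounds, where a smaller class gives a stronger result. By Caffarelli (2000), a series satisfying (c) is a $(1-\eta)^{-1/2}$-Lipschitz function of iid standard normal variables.

### 3.2. The detection boundary

The main result holds for every sample size.

**Theorem 3.2.** *Let $\omega\le1/64$ and $\mu\equiv\mu(\Theta)$.*

*a. Put $\epsilon\equiv5(\mu+r_0^{-1}+\omega^{1/3})^{1/3}$. There is a finite mixture representation*
$$N(0,I_T)=\sum_j\pi_jQ_j,\qquad Q_j\in\mathcal L(\omega^{2/3}),$$
*in which the components with $\Delta(Q_j)\in\Theta^\epsilon$ have total weight at least $1-\epsilon$. Hence every test $\phi$ satisfies*
$$\inf\{E_Q\phi:Q\in\mathcal L(\omega^{2/3}),\ \Delta(Q)\in\Theta^\epsilon\}\le E_{N(0,I)}\phi+\epsilon.\tag{3.1}$$

*b. Suppose $\omega\le\mu^6/K$ and $r_0\ge K/\mu^2$. There is a max-test with contrasts in the convex hull of $\Theta$ that has the following properties. It rejects with probability at most $K/(\mu^4r_0^2)$ under every stationary Gaussian law with $\Sigma\preceq I$. If $P\in\mathcal P(\sigma)$ and $\Delta(P)\in\lambda\Theta^{\mu^2/16}$ for some $\lambda\ge1$, then there is an index $i$ with*
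$$P\big(\langle B_i,XX'\rangle>p_i\big)\ge1-K\sigma^2/(\mu^4r_0^2).\tag{3.2}$$

**Corollary 3.3.** *Let $\Theta_T$ be any sequence of classes with $\omega_T\to0$ and $r_{0,T}\to\infty$, and fix $\sigma\ge3$. The following are equivalent.*

*(i) $\liminf_T\mu(\Theta_T)>0$.*

*(ii) For some $\epsilon>0$, max-tests are consistent for the stationary Gaussian laws with $\Sigma\preceq I$ against $\{P\in\mathcal P(\sigma):\Delta(P)\in\Theta_T^\epsilon\}$.*

*(iii) For some $\epsilon>0$, some tests are consistent for $N(0,I)$ against $\{P\in\mathcal L(\omega_T^{2/3}):\Delta(P)\in\Theta_T^\epsilon\}$.*

*If they fail, then along a subsequence the minimax sum of the error probabilities in (iii) tends to one, for every $\epsilon>0$.*

**Remark 3.** The same class $\Theta_T$ appears in (ii) and (iii), so no constant is lost. The lower bound covers all tests, including bootstrapped, studentized and combined ones.

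**Remark 4.** Any convex acceptance region is an intersection of half-spaces, and such regions form a complete class in exponential families (Birnbaum, 1955). Theorem 3.2 says much more. By (3.2), each alternative is detected by a *single* contrast, whose mean exceeds its penalty. Power obtained by accumulating contrasts that are individually insignificant never improves the boundary.

**Remark 5.** The proofs in this section use only that the null covariance matrices form a linear space containing $I$. The results therefore also hold for white noise tests, such as that of Hill and Motegi (2020), and for any other linear hypothesis of this kind.

### 3.3. Mixing

Let $\rho^*(P)$ be the largest correlation between a function of $\{X_t:t\in\mathcal I\}$ and a function of $\{X_t:t\in\mathcal I'\}$, over all disjoint index sets $\mathcal I,\mathcal I'$. It bounds the $\alpha$- and $\rho$-mixing coefficients at every lag (see Bradley, 2005).

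**Theorem 3.4.** *For every $\delta\in(0,1/2]$, Theorem 3.2.a remains true when $\Theta^\epsilon$ is replaced by $\delta\Theta^\epsilon$ and all laws $Q_j,Q$ are also required to satisfy $\rho^*\le K\delta(\delta+\omega)$.*

**Remark 6.** Let $\delta_T\to0$ arbitrarily slowly. The alternatives then form a strongly mixing array, because $\rho^*\to0$ and the coefficients of row $T$ vanish at lags $l\ge T$. Thus adding strong mixing without a rate does not change the order of the boundary.

### 3.4. Nonlinear processes under the null

We now allow every covariance stationary law in $\mathcal E(\sigma)$ under $H_0$. Higher moments may be nonstationary, as in HL. No enlargement is needed, at the cost of a constant factor.

**Theorem 3.5.** *Let $\sigma\ge3$, $\omega\le1/K$ and $d\equiv d(\Theta)$.*

*a. For every test, the maximal rejection probability over $\{P\in\mathcal E(3):\Sigma(P)=I\}$ and the maximal acceptance probability over $\{N(0,I+\Delta):\Delta\in\Theta\}$ sum to at least $e^{-K(1+d^2)}$.*

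*b. There is a max-test that rejects with probability at most $K/d^2$ under every covariance stationary $P\in\mathcal E(\sigma)$. It accepts with probability at most $K/d^2$ under every $P\in\mathcal P(\sigma)$ with $\Delta(P)\in\lambda\Theta$ for some $\lambda\ge K\sigma$.*

Hence, if any tests are consistent against $\Theta_T$, then $d(\Theta_T)\to\infty$, and max-tests are consistent against $K\sigma\Theta_T$.

## 4. Separation rates and the choice of basis

### 4.1. Convex classes

Let $\mathcal K\subset\mathbb V$ be bounded, convex and symmetric, and put $\Theta(r)\equiv\{\Delta\in\mathcal K:|\Delta|=r\}$. Let $\mathcal N(r)$ be the largest number of points of $\mathcal K$ with norm at most $r$ and mutual distances at least $r/4$. Define
$$r_*\equiv\sup\{r>0:r^2\le\log\mathcal N(r)\}.$$
This local entropy equation gives, up to constants, the minimax error for estimating $\Delta\in\mathcal K$ from $\Delta+G$ (Neykov, 2023).

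**Theorem 4.1.** *Let $r_*\ge2$. Then $d(\Theta(r))\le4$ for $r<r_*/8$. Also $d(\Theta(r))\ge r/2-1$ for $r\ge8r_*$, whenever $\Theta(r)$ is nonempty.*

Suppose $r_*\to\infty$, and the elements of $\mathcal K$ with norm at most $8r_*$ tend to zero uniformly in operator norm. Theorem 3.5 then places the minimax separation radius between $r_*/8$ and $K\sigma r_*$. Testing is as hard as estimation for every such class.

### 4.2. Exact constants

Let $e_1,\dots,e_p$ be orthonormal in $\mathbb V$. In both examples we assume that the class satisfies $\omega\to0$ and $r_0\to\infty$, so that Corollary 3.3 applies.

**Example 4.2 (Smooth changes).** Let $\mathcal K=\{\sum\theta_ke_k:\sum a_k^2\theta_k^2\le1\}$ with $0<a_1\le\dots\le a_p$, and let $D\equiv\max\{n:\sum_{k\le n}a_k^2\le1\}\to\infty$. The boundary for $\Theta(r)$ is $r=\sqrt D$. That is, for fixed $\eta\in(0,1)$,
$$\mu\to0\ \text{ if }r\le(1-\eta)\sqrt D,\qquad\liminf\mu>0\ \text{ if }r\ge(1+\eta)\sqrt D.$$

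For instance, let $e_{h,k}$ be the normalized matrix carrying $\cos\{\pi k(t-\frac12)/(T-h)\}$ on lag $h$, where $1\le k<T-h$. For fixed $H$ and $\nu>1/2$, consider the Sobolev class
$$\mathcal K_H\equiv\Big\{\sum_{h\le H}\sum_k\theta_{h,k}e_{h,k}:\sum_{h,k}k^{2\nu}\theta_{h,k}^2\le T\Big\}.$$
Here $\omega\to0$ whenever $r=o(\sqrt T)$, and the boundary is
$$\frac r{\sqrt T}\sim\Big(\frac{H+1}T\Big)^{\nu/(2\nu+1)}(2\nu+1)^{1/(4\nu+2)}.$$
In a sequence model with independent Gaussian noise the rate would be $T^{-2\nu/(4\nu+1)}$.

**Example 4.3 (Sparse changes).** Let $\Theta$ consist of the combinations of $e_1,\dots,e_p$ with exactly $q$ nonzero coefficients, each equal to $\pm a$. Let $a_*$ be the expected average of the $q$ largest among $p$ independent absolute standard normal variables. Then
$$\big|d(\Theta)-\sqrt q\,(a-a_*)_+\big|\le1,$$
so the boundary is $a=a_*$. For $q=1$ the separating function is the plain maximum over the basis, as in HL. For $q=p^{1-\beta}$ with $0<\beta<1$ we get $a_*\sim\sqrt{2\beta\log p}$, strictly above the boundary of Donoho and Jin (2004).

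### 4.3. Walsh functions versus other bases

A *basis test* rejects when $|\langle u_i,XX'\rangle|>t_i$ for some $i$. Here $\{u_i\}$ is any orthonormal system in $\mathbb V$ whose members each live on one lag, and the $t_i\in(0,\infty]$ are nonrandom. This allows any basis, with any weights and penalties.

**Theorem 4.4.** *Let $T$ run through the powers of two, and put $\bar r\equiv\sqrt T(\log T/T)^{\nu/(2\nu+1)}$. Fix $\sigma\ge3$. Test the covariance stationary laws in $\mathcal E(\sigma)$ against*
$$\{P\in\mathcal P(\sigma):\Delta(P)\in\mathcal K_0,\ |\Delta(P)|\ge\lambda\bar r\}.$$

*a. The lag zero Walsh test with $t_i=2\sigma\sqrt{\log T}$ is consistent if $\lambda\ge24\sigma$.*

*b. No sequence of basis tests is consistent if $\lambda\le c(\nu)$.*

This answers HL's question for smooth changes in variance, in the sense of minimax rates. No basis beats the Walsh basis, whatever the smoothness. By Example 4.2 and Theorem 3.5, however, a max-test with a redundant dictionary removes the logarithm, and no test improves on the resulting rate.

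## 5. Conclusion

Under weak dependence with no prescribed decay rate, the Gaussian margin decides whether a class of covariance changes can be detected, and max-tests attain the boundary. The choice of contrasts and penalties amounts to separating the class from a large convex set.

The results have limits. The lower bounds need not hold if a fast decay rate, such as geometric mixing, is imposed. The exact constant is proved for Gaussian nulls and for classes enlarged by an arbitrarily small relative amount. We do not know whether the enlargement can be removed from Theorem 3.2.a. Finally, the optimal dictionaries may be very large and their penalties use a known bound on the dependence. We do not prove that a bootstrap can replace that bound.

## Appendix A. Proofs

We use two standard facts repeatedly.

**(BL)** If $Y$ has density $e^{-V}$ with $\nabla^2V\succeq cI$, then $\operatorname{Var}f(Y)\le c^{-1}E|\nabla f(Y)|_2^2$ (Brascamp and Lieb, 1976). In particular $E[YY']\preceq c^{-1}I$ if $V$ is even.

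**(MM)** If $\mathcal F$ is a convex family of functions, uniformly bounded on a finite set $\{\Delta_j\}$, then by the minimax theorem
$$\sup_{F\in\mathcal F}\min_jF(\Delta_j)=\min_\pi\sup_{F\in\mathcal F}\sum_j\pi_jF(\Delta_j),$$
where $\pi$ ranges over probability vectors. Points of weight zero are discarded without comment.

### A.1. Preliminary lemmas

**Proof of Lemma 2.1.** A 1-Lipschitz function of $G$ has variance at most one. By Cantelli's inequality, $\{f\le Ef(G)+1\}$ is large, which gives (a). The same inequality, applied to a function that vanishes with probability at least $1/2$, gives
$$E\operatorname{dist}(G,C)\le1\quad\text{for every large }C.\tag{A.1}$$
For (b), take expectations in $\operatorname{dist}(\Theta,C)\le\operatorname{dist}(Y,\Theta)+\operatorname{dist}(Y,C)$. The last term is convex and Lipschitz in $Y$, so (A.1) applies. ∎

**Proof of Lemma 3.1.** Let $P\in\mathcal L(1/16)$, $\|A\|\le1/3$ and $t\in[0,1]$. The tilt of $P$ by $\exp\{t\langle A,xx'\rangle\}$ is even, and its potential has Hessian at least $\frac35I$. By (BL), the variance of $\langle A,XX'\rangle$ under the tilt is at most
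$$\tfrac53E|AX|_2^2\le\tfrac{50}9|A|^2\le9|A|^2.$$
Integrating twice in $t$ gives $P\in\mathcal E(3)$.

For the second claim, let $A_t$ be the $t$th row of $A$. A martingale decomposition and Burkholder's inequality bound the $L_4$ norm of $(AX)_t$ by $K\bar\vartheta|A_t|_2$. Replacing $\varepsilon_s$ turns $X$ into some $\tilde X$, and changes $X'AX$ by $(X-\tilde X)'A(X+\tilde X)$. This has $L_2$ norm at most $K\bar\vartheta\sum_{t\ge s}\vartheta(t-s)|A_t|_2$. The Efron–Stein and Young inequalities now give $\operatorname{Var}(X'AX)\le K\bar\vartheta^4\sum_t|A_t|_2^2$. ∎

### A.2. Soft-max decompositions

Given finitely many *slopes* $A_j\in\mathbb S$ and numbers $b_j$, define
$$\Lambda(y)\equiv\log\sum_je^{\langle A_j,y\rangle+b_j},\qquad w_j(y)\equiv e^{\langle A_j,y\rangle+b_j-\Lambda(y)},\qquad\bar A\equiv\nabla\Lambda=\sum_jw_jA_j.$$
Let $W$ be $G$ or $S$. Given $W$, draw indices $J,J',J''$ independently with probabilities $w_j(W)$. Put $m_j\equiv E[W\mid J=j]$. In the next two lemmas, assume $\|A_j\|\le\kappa\le1/12$ and $|A_j|\le L$ for all $j$.

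**Lemma A.1.** *Write $m_J=E[A_J-A_{J'}\mid J]+\xi_J$. If $W=G$, then $\xi_J=0$. If $W=S$, then*
$$\|\xi_J\|\le16\kappa^2,\qquad|\xi_J|\le16\kappa L,$$
*and the law of $Z$ given $J$ has a smooth even density $e^{-V}$ with $\nabla^2V\succeq(1-2\kappa)I$.*

*Proof.* For $W=G$ this is Gaussian integration by parts, since $\nabla w_j=w_j(A_j-\bar A)$.

Let $W=S$, and regard $w_j$ as a function of $z$ through $y=zz'-I$. It is even, and
$$\nabla_zw_j=w_j(A_j-\bar A)z,$$
$$-\nabla_z^2\log w_j=-A_j+\bar A+\sum_kw_k(A_k-\bar A)zz'(A_k-\bar A)\succeq-2\kappa I.$$
Given $n\le3$ of the indices, the density of $Z$ is proportional to the Gaussian density times $n$ weights. It is even, and its potential has Hessian at least $(1-2n\kappa)I\succeq I/2$. Let $\Sigma_J,\Sigma_{JJ'},\Sigma_{JJ'J''}$ denote the conditional expectations of $ZZ'$ given these indices. By (BL), each has operator norm at most 2.

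Now apply $E[(ZZ'-I)F(Z)]=E[Z\,\nabla F(Z)']$ to $F=w_j$ and to $F=w_jw_k$. This yields
$$\Sigma_J-I=E\big[\Sigma_{JJ'}(A_J-A_{J'})\mid J\big],$$
$$\Sigma_{JJ'}-I=E\big[\Sigma_{JJ'J''}(A_J+A_{J'}-2A_{J''})\mid J,J'\big].$$
The second identity gives $\|\Sigma_{JJ'}-I\|\le8\kappa$. The first gives $\xi_J=E[(\Sigma_{JJ'}-I)(A_J-A_{J'})\mid J]$. Both bounds follow. ∎

**Lemma A.2.** *We have $|E\Lambda(S)-E\Lambda(G)|\le6\kappa L^2$ and $\operatorname{Var}\Lambda(S)\le4L^2$.*

*Proof.* Take $G$ and $Z$ independent. Put $W_t\equiv\sqrt t\,S+\sqrt{1-t}\,G$, and draw $J,J'$ with probabilities $w_j(W_t)$. Then
$$\frac d{dt}E\Lambda(W_t)=\frac{E\langle A_J,S\rangle}{2\sqrt t}-\frac{E\langle A_J,G\rangle}{2\sqrt{1-t}}.$$
Apply Lemma A.1 to the first term conditionally on $G$, with slopes $\sqrt tA_j$. Apply it to the second conditionally on $Z$, with slopes $\sqrt{1-t}A_j$. Each produces the leading term $\frac12E\langle A_J,A_J-A_{J'}\rangle$, and these cancel. The remainder is at most $L\cdot16t\kappa L/(2\sqrt t)$ in absolute value. Integrating over $t$ proves the first claim.

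For the second, draw $J$ from $w_j(S)$. The Gaussian Poincaré inequality and Jensen's inequality give
$$\operatorname{Var}\Lambda(S)\le E|\bar A(S)Z|_2^2\le E|A_JZ|_2^2=E\operatorname{tr}(A_J^2\Sigma_J)\le4L^2.\qquad∎$$

**Lemma A.3.** *Let $\Delta_j\in\mathbb S$ be finitely many matrices with $\|\Delta_j\|\le\omega$ and $|\Delta_j|\le r$, and let $\pi_j>0$ sum to one. Let $M\ge1$ satisfy $64M^3\omega\le1$, and let $W$ be $G$ or $S$. There are $A_j,b_j$ such that $P(J=j)=\pi_j$,*
$$A_j=M(\Delta_j-m_j),\qquad\|A_j\|\le2M\omega,\qquad|A_j|\le2Mr,$$
*and*
$$\sum_j\pi_j\Lambda(\Delta_j)-E\Lambda(W)\ge M\sum_j\pi_j|\Delta_j-m_j|^2-4r^2.\tag{A.2}$$
*Moreover $|E\Lambda(S)-E\Lambda(G)|\le r^2$. If $W=G$, each $A_j/M$ lies in the convex hull of the $\Delta_k$.*

*Proof.* Put $\kappa\equiv2M\omega$ and $L\equiv2Mr$, so that $16\kappa\le1/(2M)$. Let $\mathcal A$ be the compact convex set of tuples $A=(A_j)$ with $\|A_j\|\le\kappa$ and $|A_j|\le L$.

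For $A\in\mathcal A$, minimize $E\Lambda(W)-\sum\pi_jb_j$ over $\{b:\sum b_j=0\}$. The objective is strictly convex. Since $EW=0$, Jensen's inequality bounds it below by $\max_jb_j-\sum\pi_jb_j$, so it is coercive uniformly in $A$. The minimizer is therefore unique and continuous in $A$. The objective is unchanged by adding a constant to all $b_j$, so its full gradient vanishes at the minimizer. That is, $Ew_j(W)=\pi_j$.

With this choice of $b$, define the continuous map
$$\Phi(A)_j\equiv\frac M{M+1}(\Delta_j+A_j-m_j)=\frac M{M+1}\big(\Delta_j+E[A_{J'}\mid J=j]-\xi_j\big).$$
By Lemma A.1,
$$\|\Phi(A)_j\|\le\frac M{M+1}\,\kappa\Big(\frac1{2M}+1+16\kappa\Big)\le\kappa.$$
The same calculation gives $|\Phi(A)_j|\le L$. By Brouwer's theorem $\Phi$ has a fixed point in $\mathcal A$, and there $A_j=M(\Delta_j-m_j)$.

If $W=G$, the fixed point equation reads
$$\frac{A_j}M=\frac1{M+1}\Delta_j+\frac M{M+1}E\Big[\frac{A_{J'}}M\,\Big|\,J=j\Big].$$
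Iterating it proves the convex hull claim.

Next, convexity gives $\Lambda(\Delta_J)-\Lambda(W)\ge\langle\bar A(W),\Delta_J-W\rangle$. The right side has expectation
$$E\langle A_{J'},\Delta_J\rangle-E\langle A_J,m_J\rangle=E\langle A_J,\Delta_J-m_J\rangle-E\langle m_J-\xi_J,\Delta_J\rangle,$$
by Lemma A.1. Here $|m_J|=|\Delta_J-A_J/M|\le3r$ and $|\xi_J|\le16\kappa L\le r$. This proves (A.2). Finally, the error in Lemma A.2 is $6\kappa L^2=48M^3\omega r^2\le r^2$. ∎

**Lemma A.4.** *Suppose $\|\Delta\|\le\omega$ and $|\Delta|\le r$ on $\Theta$. Let $d\equiv d(\Theta)$, $M\ge1$ and $64M^3\omega\le1$.*

*a. There are $\Delta_j\in\Theta$ and a finite mixture $N(0,I)=\sum\pi_jQ_j$ such that each $Q_j$ has a smooth even density $e^{-V}$ with $\nabla^2V\succeq(1-4M\omega)I$. The matrices $m_j\equiv\Sigma(Q_j)-I$ satisfy $\|m_j\|\le3\omega$ and*
$$\sum_j\pi_j|m_j-\Delta_j|^2\le2r(d+2)+5r^2/M.$$

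*b. There is a function $\mathcal M(y)=\max_i\{\langle B_i,y\rangle-p_i\}$, with $B_i\in\operatorname{conv}\Theta$ and $p_i\ge0$, such that*
$$E[\mathcal M(S)_+^2]\le4r^2,\qquad\inf_\Theta\mathcal M\ge d^2-5r^2/M-3r.$$

*Proof.* Let $\{\Delta_j\}\subset\Theta$ be a finite $\frac12$-net of $\Theta$.

(a) By Lemma 2.1.a, every convex 1-Lipschitz $f$ satisfies $\min_jf(\Delta_j)-Ef(G)\le d+2$. By (MM), there is one $\pi$ with $\sum\pi_jf(\Delta_j)-Ef(G)\le d+2$ for all such $f$.

Apply Lemma A.3 to this $\pi$ with $W=S$, and let $Q_j$ be the law of $Z$ given $J=j$. Lemma A.1 gives the Hessian bound, and $\|m_j\|=\|\Delta_j-A_j/M\|\le3\omega$. Since $\Lambda$ is convex and $2Mr$-Lipschitz,
$$M\sum_j\pi_j|m_j-\Delta_j|^2-4r^2\le\sum_j\pi_j\Lambda(\Delta_j)-E\Lambda(G)+r^2\le2Mr(d+2)+r^2.$$

(b) Let $\mathcal F$ be the convex hull of the functions $\{\Lambda-E\Lambda(S)\}/M$ whose slopes lie in $M\operatorname{conv}\Theta$. Each $F\in\mathcal F$ is convex, with gradient in $\operatorname{conv}\Theta$ and $EF(S)=0$. By Lemma A.2, $EF(S)^2\le4r^2$.

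Fix any $\pi$ and apply Lemma A.3 with $W=G$. Since $m_J=E[G\mid J]$, Lemma 2.1.b gives $E|\Delta_J-m_J|\ge d-1$. As $d\le r$, we get $E|\Delta_J-m_J|^2\ge d^2-2r$. By (A.2) and the comparison in Lemma A.3, some $F\in\mathcal F$ satisfies
$$\sum_j\pi_jF(\Delta_j)\ge d^2-2r-5r^2/M.$$
By (MM), a single $F\in\mathcal F$ has $\min_jF(\Delta_j)\ge d^2-\frac52r-5r^2/M$.

Let $\mathcal M$ be the maximum of the tangent planes of $F$ at the net points. Then $\mathcal M\le F$, with equality on the net, and $\mathcal M$ is $r$-Lipschitz. This gives both bounds. Also $\mathcal M(0)\le F(0)\le EF(S)=0$, so all $p_i\ge0$. ∎

### A.3. Proofs for Section 3

**Proof of Theorem 3.2.** Split $\Theta$ into the finitely many nonempty shells $\Theta_k\equiv\{\Delta\in\Theta:2^{k-1}<|\Delta|\le2^k\}$. Each has $2^k\ge r_0$.

(a) Put $\tilde\mu\equiv3\mu+8/r_0$. We claim that some shell has $d(\Theta_k)\le\tilde\mu2^k$. Otherwise choose large sets $C_k$ with $\operatorname{dist}(\Theta_k,C_k)>\tilde\mu2^k$, and put
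$$C\equiv\bigcap_k\{y:\operatorname{dist}(y,C_k)\le\tilde\mu2^{k-1}\}.$$
By (A.1) and Markov's inequality, $P(G\notin C)\le4/(\tilde\mu r_0)\le1/2$. So $C$ is large, and $\operatorname{dist}(\Delta,C)\ge\tilde\mu|\Delta|/2$ on $\Theta$. This contradicts $\tilde\mu/2>\mu$.

Apply Lemma A.4.a to that shell, with $r=2^k$ and $M=\omega^{-1/3}/4$. Since $3\omega\le4M\omega=\omega^{2/3}$, each $Q_j$ lies in $\mathcal L(\omega^{2/3})$. Moreover
$$\sum_j\pi_j|m_j-\Delta_j|^2\le20(\mu+r_0^{-1}+\omega^{1/3})r^2\le\epsilon^3r^2/4.$$
Projection onto $\mathbb V$ gives $|\Delta(Q_j)-\Delta_j|\le|m_j-\Delta_j|$, and $|\Delta_j|>r/2$. By Markov's inequality, the components with $\Delta(Q_j)\notin\Theta^\epsilon$ have total weight at most $\epsilon$. Then (3.1) follows from $E_{N(0,I)}\phi=\sum\pi_jE_{Q_j}\phi$.

(b) Each shell has $d(\Theta_k)\ge\mu2^{k-1}$. Apply Lemma A.4.b with $r=2^k$ and $M=80/\mu^2$. The assumptions ensure $64M^3\omega\le1$ and $r\ge48/\mu^2$. We obtain functions $\mathcal M_k$ with $\mathcal M_k\ge\mu^24^k/8$ on $\Theta_k$. Reject when
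$$\max_k\{\mathcal M_k(XX')-\mu^24^k/32\}>0.$$

Let $X\sim N(0,\Sigma)$ with $\Sigma\preceq I$. Adding an independent $N(0,I-\Sigma)$ vector to $X$ produces $Z$, with
$$E[S\mid X]=XX'-\Sigma.\tag{A.3}$$
If $\Sigma$ is Toeplitz, then $\mathcal M_k(XX')=\mathcal M_k(XX'-\Sigma)$. Jensen's inequality then gives $E[\mathcal M_k(XX')_+^2]\le4\cdot4^k$. The size is thus at most $\sum_kK/(\mu^44^k)\le K/(\mu^4r_0^2)$.

Now let $\Delta(P)=\lambda\tilde\Delta$, where $|\tilde\Delta-\Delta|\le\mu^2|\Delta|/16$ for some $\Delta\in\Theta_k$. Since $\mathcal M_k$ is $2^k$-Lipschitz, one of its terms satisfies $\langle B_i,\tilde\Delta\rangle-p_i\ge\mu^24^k/16$. Because $p_i\ge0$, the same holds with $\lambda\tilde\Delta$ in place of $\tilde\Delta$. The mean of this term therefore exceeds the threshold by at least $\mu^24^k/32$. Its variance is at most $\sigma^24^k$, and Chebyshev's inequality gives (3.2). ∎

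**Proof of Corollary 3.3.** Theorem 3.2.b shows that (i) implies (ii). Lemma 3.1 shows that (ii) implies (iii). If (i) fails, apply (3.1) along a subsequence on which $\mu\to0$. ∎

**Proof of Theorem 3.4.** Take the mixture from the proof of Theorem 3.2.a. Replace each $Q_j$ by the law of $X=\sqrt\delta\,Y+\sqrt{1-\delta}\,Z$, where $Y\sim Q_j$ is independent of $Z$. The mixture is still $N(0,I)$, and the covariance matrix is now $I+\delta m_j$.

The new density is even, and the Hessian of its potential is
$$(1-\delta)^{-1}I-\delta(1-\delta)^{-2}\operatorname{Cov}(Y\mid X).$$
With $c=1-\omega^{2/3}$, (BL) gives $\operatorname{Cov}(Y\mid X)\preceq\{c+\delta/(1-\delta)\}^{-1}I$. Hence the Hessian is at least $(\delta/c+1-\delta)^{-1}I\succeq cI$. The new law lies in $\mathcal L(\omega^{2/3})$, and it remains to bound $\rho^*$.

Let $f(X)$ and $g(X)$ be bounded, have unit variance, and depend on disjoint sets of coordinates. They are independent given $Y$. Their covariance is therefore that of $u(Y)\equiv E[f\mid Y]$ and $v(Y)\equiv E[g\mid Y]$. The Hermite expansion in $Z$ gives
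$$\operatorname{Var}(f\mid Y)=\sum_{n\ge1}\frac1{n!}\Big(\frac{1-\delta}\delta\Big)^n|\nabla^nu(Y)|_2^2,$$
so $E|\nabla^nu(Y)|_2^2\le n!(2\delta)^n$. The even and odd parts of $u$ obey the same bounds.

Write $u(y)=u_e(y)+a'y+u_o(y)$, where $u_e$ is the even part and $a\equiv E\nabla u(Y)$. Then $|a|_2^2\le2\delta$. By symmetry, $\nabla u_e$, $\nabla u_o$ and $\nabla^2u_o$ have mean zero. Applying (BL) twice and three times gives
$$\operatorname{Var}u_e(Y)\le K\delta^2,\qquad\operatorname{Var}u_o(Y)\le K\delta^3.$$
Decompose $v$ in the same way, with linear coefficient $\tilde a$. Even and odd terms are uncorrelated. Since $a$ and $\tilde a$ have disjoint supports, the linear terms have covariance $a'm_j\tilde a$, of size at most $6\delta\omega$. By Cauchy–Schwarz, the remaining terms contribute at most $K\delta^2$. ∎

**Proof of Theorem 3.5.a.** We construct a sub-Gaussian prior by a minimax argument in the spirit of Dadush, Garg, Lovett and Nikolov (2019).

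Let $\{\Delta_j\}\subset\Theta$ be a finite 1-net. Consider a finite convex combination $F(y)=\sum_i\alpha_ie^{\langle A_i,y\rangle-|A_i|^2}$. By Markov's inequality, the set
$$\Big\{y:\sum_i\alpha_ie^{\langle A_i,y\rangle-|A_i|^2/2}\le2\Big\}$$
is large, so it lies within $d+1$ of some $\Delta_j$. Since $(d+1)|A|\le|A|^2/2+(d+1)^2/2$, that point satisfies $F(\Delta_j)\le e^\tau$, where $\tau\equiv\log2+(d+1)^2/2$. By (MM), there is $\pi$ with
$$\psi(A)\equiv\log\sum_j\pi_je^{\langle A,\Delta_j\rangle}\le|A|^2+\tau\quad\text{for all }A.$$

Let $A_*$ maximize $\psi(A)-2|A|^2$. The maximum is nonnegative, so $|A_*|^2\le\tau$. The tilted weights $\pi_j^*\propto\pi_je^{\langle A_*,\Delta_j\rangle}$ have barycenter $\bar\Delta=\nabla\psi(A_*)=4A_*$. Maximality gives
$$\log\sum_j\pi_j^*e^{\langle A,\Delta_j-\bar\Delta\rangle}\le2|A|^2\quad\text{for all }A.\tag{A.4}$$

Define
$$P_0\equiv\sum_j\pi_j^*N(0,I+\Delta_j-\bar\Delta),\qquad P_1\equiv\sum_j\pi_j^*N(0,I+\Delta_j).$$
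Then $\Sigma(P_0)=I$. For $\omega\le1/20$, all component covariance matrices have spectrum in $[0.9,1.1]$. For such a Gaussian law and $\|A\|\le1/3$, the centered log moment generating function of $\langle A,XX'\rangle$ is at most $1.21|A|^2$. This uses $-x-\log(1-x)\le x^2$ for $|x|\le1/2$. Together with (A.4), it shows that $P_0\in\mathcal E(3)$.

By joint convexity, $\mathrm{KL}(P_1\|P_0)\le K|\bar\Delta|^2\le K\tau$. The error probabilities of any test between $P_0$ and $P_1$ sum to at least $\frac12e^{-\mathrm{KL}}$ (Tsybakov, 2009, Theorem 2.2). ∎

**Proof of Theorem 3.5.b.** We may assume $d\ge4$. Choose a large $C$ with $\operatorname{dist}(\Theta,C)>d/2$. Let $U$ be the polar of $\{y:\operatorname{dist}(y,C)\le d/2\}$. Then $|u|\le2/d$ on $U$, and each $\Delta\in\Theta$ has $\langle u,\Delta\rangle>1$ for some $u\in U$. By (A.1),
$$E\sup_{u\in U}\langle u,G\rangle\le1+(2/d)E\operatorname{dist}(G,C)\le2.$$
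The majorizing measure theorem (Talagrand, 2021, Theorem 2.10.1) provides sets $U_n\subset U$, with at most $2^{2^n}$ points each, such that
$$\sup_{u\in U}\sum_n2^{n/2}\operatorname{dist}(u,U_n)\le KE\sup_{u\in U}\langle u,G\rangle.$$

Choose $n_0$ with $d^2/2<2^{n_0}\le d^2$. For $u\in U$, let $u_n$ be a nearest point of $U_n$. Put $\ell_{n_0}\equiv u_{n_0}$ and $\ell_n\equiv u_n-u_{n-1}$ for $n>n_0$. Then $u=\sum_n\ell_n$, and $\sum_n2^{n/2}|\ell_n|\le K_1$ for an absolute constant $K_1$. Hence, for each $\Delta\in\Theta$, some normalized link $v=2^{n/2}\ell_n/|\ell_n|$ satisfies
$$\langle v,\Delta\rangle>2^n/K_1.$$
There are at most $2^{2^{n+1}}$ links at level $n$. Only finitely many levels are needed, since $\Theta$ is bounded.

Let $B$ be the nearest point to $v$ in the convex set $\{B\in\mathbb V:\|B\|\le1\}$. Then $|B|^2\le2^n$. The set contains $\Delta/\omega$, so
$$\langle v-B,\Delta\rangle\le\omega\langle v-B,B\rangle\le\omega2^n/4.$$
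For $\omega\le2/K_1$ it follows that $\langle B,\Delta\rangle\ge2^n/(2K_1)$.

Use these matrices $B$ as contrasts, with penalty $3\sigma2^n$ at level $n$. Under the null, Assumption 1.b with $A=B/\sigma$ bounds the size by
$$\sum_{n\ge n_0}2^{2^{n+1}}e^{-5\cdot2^{n-1}}\le2e^{-d^2/2}.$$
If $\Delta(P)=\lambda\Delta$ with $\lambda\ge8K_1\sigma$, one contrast has mean at least $4\sigma2^n$ and variance at most $\sigma^22^n$. It fails to exceed its penalty with probability at most $2^{-n}\le2/d^2$. ∎

### A.4. Proofs for Section 4

**Proof of Theorem 4.1.** The first part adapts the usual proof of the dual Sudakov inequality (Ledoux and Talagrand, 1991, Section 3.3).

Let $r<r_*/8$. Choose $r_1>\max\{8r,\sqrt2\}$ with $\log\mathcal N(r_1)\ge r_1^2$. For a large $C$, let $C'$ be the set of $y$ such that both $y$ and $-y$ are within distance 4 of $C$. It is convex and symmetric, and $P(G\in C')\ge1/2$ by (A.1). By symmetry, $P(G\in x+C')\ge\frac12e^{-|x|^2/2}$.

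Since $\mathcal N(r_1)>2e^{r_1^2/2}$, two packing points $x,\tilde x$ have intersecting translates of $C'$. Then $(x-\tilde x)/2$ lies in $C'\cap\mathcal K$ and has norm at least $r_1/8>r$. Shrinking it gives a point of $\Theta(r)$ within distance 4 of $C$.

Now let $r\ge8r_*$. By convexity $\mathcal N$ is nonincreasing, so $\log\mathcal N(r)\le r_*^2$. A maximal packing $\{x_i\}$ is an $r/4$-net. Hence $f\equiv\max_i\langle x_i,\cdot\rangle/r$ is at least $3r/4$ on $\Theta(r)$. It is 1-Lipschitz, and $Ef(G)\le\sqrt2\,r_*\le r/4$. Apply Lemma 2.1.a. ∎

**Proof for Example 4.2.** Write $G_k\equiv\langle e_k,G\rangle$.

First let $r\le(1-\eta)\sqrt D$. Put $n\equiv\lceil(1-\eta)D\rceil$ and $Y\equiv rn^{-1/2}\sum_{k\le n}G_ke_k$. Since $r^2/n\le1-\eta$, Jensen's inequality shows that Lemma 2.1.b applies to $Y$. We have $a_n^2\le1/(D-n+1)\to0$, so $\sum_{k\le n}a_k^2G_k^2\le1+o_p(1)$. Thus $rY/|Y|\in\Theta(r)$ with probability tending to one. Also $E\big||Y|-r\big|\le K$. Hence $d=o(r)$.

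Next let $r^2\ge D+1$. Put $a_{p+1}\equiv\infty$ and define
$$f(y)^2\equiv\sum_{k\le p}\big(1-a_k^2/a_{D+1}^2\big)_+\langle e_k,y\rangle^2.$$
This $f$ is a 1-Lipschitz seminorm. On $\Theta(r)$ we have $r^2-a_{D+1}^{-2}\le f^2\le r^2$. By the definition of $D$, $Ef(G)^2\le D+1-a_{D+1}^{-2}$. Lemma 2.1.a gives
$$d\ge(r^2-D-1)/(2r)-1.$$

For $\mathcal K_H$, the formula for $D$ follows from $(H+1)\sum_{k\le n}k^{2\nu}\sim T$ and $D\sim(H+1)n$. Finally, $\|e_{h,k}\|\le K/\sqrt T$. Cauchy–Schwarz then gives $\|\Delta\|\le K(r\sqrt{n/T}+n^{1/2-\nu})$ on $\Theta(r)$ for every $n$. So $\omega\to0$ if $r=o(\sqrt T)$. ∎

**Proof for Example 4.3.** For the lower bound on $d$, apply Lemma 2.1.a to $q^{-1/2}$ times the sum of the $q$ largest absolute coefficients. For the upper bound, let $Y_0$ be the conditional expectation of $G$ given the positions and signs of its $q$ largest absolute coefficients. It has $q$ coefficients equal to $\pm a_*$ and no other component. Apply Lemma 2.1.b to $Y=\min\{1,a/a_*\}Y_0$. ∎

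**Proof of Theorem 4.4.** Put $m\equiv(T/\log T)^{1/(2\nu+1)}$, so that $\bar r^2=Tm^{-2\nu}=m\log T$.

(a) Each normalized Walsh contrast has operator norm $\sqrt{2/T}$. For large $T$, Assumption 1.b and a union bound give size at most $2/T$.

Let $\Delta\in\mathcal K_0$ have norm $r\ge\lambda\bar r$. Its component with cosine frequencies above $m$ has norm at most $\bar r\le r/8$. The cosines are eigenvectors of the path Laplacian, so the diagonal $x$ of the remaining component satisfies
$$\sum_t(x_{t+1}-x_t)^2\le(\pi m/T)^2\sum_tx_t^2.$$
Divide the sample into $n$ equal blocks, where $n\in[8m,16m)$ is a power of two. The Poincaré inequality on each block shows that this component is within $\pi mr/(2n)\le r/5$ of a blockwise constant diagonal matrix.

The projection of $\Delta$ on the first $n$ Walsh functions therefore has norm at least $r/2$. One Walsh coefficient is then at least $r/(2\sqrt n)\ge3\sigma\sqrt{\log T}$ in absolute value. Chebyshev's inequality shows that the power tends to one.

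(b) Define the seminorm $\mathcal R(y)\equiv\max_i|\langle u_i,y\rangle|/t_i$, and suppose the size tends to zero. Moments of seminorms of a Gaussian quadratic chaos are equivalent (Ledoux and Talagrand, 1991, Section 3.2). The Paley–Zygmund inequality therefore gives $E\mathcal R(S)\le2$ for large $T$.

Complete the lag zero contrasts to a basis $u_1,\dots,u_{T-1}$ of the diagonal matrices in $\mathbb V$, giving new members infinite thresholds. Order them so that $t_1\le t_2\le\cdots$. For an independent copy $\tilde Z$, the variable $(Z_t^2-\tilde Z_t^2)/2$ is a product of two independent standard normals. Symmetrize, and apply Jensen's inequality to the absolute value of one factor. This gives $E\max_i|g_i|/t_i\le K$ for iid standard normal $g_i$. Hence $t_n\ge c\sqrt{\log n}$.

Take $n\equiv\lceil m\rceil$. The matrices in the span of the first $2n$ cosines that are orthogonal to $u_1,\dots,u_n$ form a space of dimension at least $n$. In this space consider the polytope
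$$\max_i|\langle u_i,\Delta\rangle|\le\tfrac c2\sqrt{\log n}.$$
Every point of it has $\mathcal R(\Delta)\le1/2$. An extreme point has at least $n$ active constraints, and so has norm at least $\frac c2\sqrt{n\log n}$. Shrink it to norm $c(\nu)\bar r$, with $c(\nu)$ small enough that the result $\Delta$ lies in $\mathcal K_0$. Since $\nu>1/2$, we have $\|\Delta\|\le K\bar r\sqrt{n/T}\to0$.

The law $N(0,\Sigma)$ with $\Sigma=I/16+\Delta$ belongs to the alternative, and $\Sigma\preceq I/8$ for large $T$. By (A.3) after rescaling, $E\mathcal R(XX'-\Sigma)\le E\mathcal R(S)/8\le1/4$. Since $\mathcal R(\Sigma)=\mathcal R(\Delta)\le1/2$, the test accepts with probability at least $1/2$. ∎
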